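\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Ball}{\mathcal{B}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\fh}{\widehat f}
\newcommand{\ft}{\widetilde f}
\newcommand{\Sh}{\widehat\Sigma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\argmin}{argmin}

\title{\bf Divide and Conquer Kernel Ridge Regression:\\
Sharp Thresholds for the Number of Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how finely a dataset can be split in divide-and-conquer kernel
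ridge regression. The method distributes $N$ samples over $m$ machines and
averages the $m$ local estimates. Zhang, Duchi and Wainwright proved it minimax
optimal for kernels whose eigenfunctions have $2k$ bounded moments, under
conditions that make the local sample size at least quadratic in the effective
dimension. Our first theorem is an oracle inequality for any trace-class kernel
and any square-integrable regression function; our second gives lower bounds.
Together they show that the correct power of the effective dimension under the
moment condition is $k/(k-1)$, for every $1<k\le\infty$, and they identify the
logarithmic factors. For eigenvalues of order $j^{-2\nu}$, the threshold is
$m\asymp N^{1-k/((k-1)(2\nu+1))}$. For Sobolev kernels with random design, in
any dimension, it is $m\asymp N^{2\nu/(2\nu+1)}$, with no logarithmic loss. The
main tool is an operator continued fraction that bounds the expected inverse of
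a regularized sample covariance without requiring the covariance to
concentrate.
\end{abstract}

\section{Introduction}

Given $N$ independent copies of a pair $(X,Y)$, non-parametric regression asks
for an estimate of $f^*(x)=\E[Y\mid X=x]$ with small mean-squared error. Kernel
ridge regression (KRR) attains the minimax rate for this problem over many
function classes~\cite{CD07}. Its accuracy at regularization level $\lambda$ is
governed by an effective dimension $\gamma=\gamma(\lambda)$, which is usually
far smaller than $N$. A direct implementation nevertheless takes time of order
$N^3$.

Zhang, Duchi and Wainwright~\cite{ZDW} proposed to split the data among $m$
machines, run KRR on each block of $n=N/m$ samples with the value of $\lambda$
suited to the full dataset, and average the results. The running time falls to
order $Nn^2$, so one wants $n$ as small as possible. Assuming that the
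eigenfunctions of the kernel have $2k$ bounded moments, they showed that the
minimax rate survives when $n$ exceeds a quantity that is at least of order
$\gamma^2$, and is polynomially larger for finite $k$. Take eigenvalues
$\mu_j\asymp j^{-2\nu}$ and $f^*$ in the Hilbert space, so that
$\gamma\asymp N^{1/(2\nu+1)}$. Their result then allows
$m\lesssim N^{(2\nu-1)/(2\nu+1)}/\log N$ for bounded eigenfunctions, and allows
no splitting when $k\le4$. If $f^*$ lies outside the Hilbert space, they need
$m\lesssim\sqrt N/\gamma$.

Later work has gone in two directions. The first replaces the eigenfunction
condition by boundedness of the kernel~\cite{LGZ17,GLZ17,MB18,LC20,SW21}. Lin
and Cevher~\cite{LC20} need $n$ slightly larger than $1/\lambda$, which in the
example means $m\le N^\beta$ with $\beta<1/(2\nu+1)$. The second direction,
which is closest to this paper, seeks the exact limit for particular kernels.
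Shang and Cheng~\cite{SC17} found the threshold $N^{2\nu/(2\nu+1)}$ for periodic
splines on a deterministic, equally spaced grid in one dimension. For random
design, Liu, Shang and Cheng~\cite{LSC18} obtained optimal rates in probability
when $m=o(N^{2\nu/(2\nu+1)}/\log N)$ for univariate and additive splines, and a
polynomially smaller range for thin-plate splines. More generally, uniform
bounds on the leverage function are a standard tool for both centralized and
distributed kernel methods~\cite{Bach13,FS20,LLW23}. Combined with matrix
concentration, they lead to local sample sizes of order $\gamma\log N$, which we
regard as the benchmark for bounded eigenfunctions.

In this paper we find the threshold up to a constant factor. With $k'=k/(k-1)$,
the critical local sample size is
\begin{equation}\label{eq:intro}
n\;\asymp\;\sup_{p\ge0}\,(p+1)\,\gamma(2^p\lambda)^{k'} .
\end{equation}
This many samples suffice for any square-integrable $f^*$, provided that $N$
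exceeds~\eqref{eq:intro} by some power of $\gamma$. They are necessary, in the
worst case permitted by the moment condition, for every spectrum with a regular
tail. For finite $k$ this improves the range of~\cite{ZDW} by a power of $N$:
when $\nu=1$ and $k=10$, it grows from $N^{1/12}$ to $N^{17/27}$, whereas
boundedness of the kernel would give at most $N^{1/3}$ by~\cite{LC20}. For
$k=\infty$ and polynomial decay, \eqref{eq:intro} is of order $\gamma$. This
removes the logarithm from the benchmark and shows that random design has the
same threshold as the grid of~\cite{SC17}.

The difficulty is that $n\asymp\gamma$ random points leave holes, so that the
local sample covariance need not be close to its expectation. However, the bias
of the average and the variance due to noise can both be controlled through the
\emph{expected} inverse of the regularized sample covariance. We bound this
expectation, for every distribution, by an explicit continued fraction
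(Lemma~\ref{lem:cf}). Level $p$ of the fraction corresponds to interactions
among $p$ sample points, and needs to be controlled only at the coarser scale
$2^p\lambda$. This is the source of formula~\eqref{eq:intro}.

Several earlier ideas are related to this argument. Mourtada and
Rosasco~\cite{MR22} avoided matrix concentration in the analysis of ridge
regression by using exchangeability, obtaining bounds free of logarithms for
bounded kernels and $n\gtrsim1/\lambda$. Our recursion resembles the
self-consistent equation with which Niu et al.~\cite{NLLM25} describe the
inverse of a subsampled matrix, at sample sizes of order $\gamma\log\gamma$ and
above. Its proof uses Hoeffding's decomposition~\cite{Hoeffding48}, and
recursions over the degree of an orthogonal expansion are familiar from the
resolvent method for particle systems~\cite{LQSY04}.

Section~\ref{sec:background} fixes notation. Section~\ref{sec:main} states the
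two theorems and specializes them to three classes of kernels. The upper bounds
are proved in Section~\ref{sec:upper} and the lower bounds in
Section~\ref{sec:lower}, with the supporting lemmas proved in the appendices.
Section~\ref{sec:discussion} discusses computational cost and open questions.

\section{Background and problem formulation}\label{sec:background}

\subsection{Reproducing kernels}

Let $K$ be a measurable positive semidefinite kernel with separable reproducing
kernel Hilbert space $\HH$. Write $\ip{\cdot}{\cdot}$ for the inner product of
$\HH$ and $K_x=K(x,\cdot)$, so that $f(x)=\ip{f}{K_x}$. We use $\|\cdot\|_k$ for
the $L^k$ norm under the law of $X$, and put $\|f\|_A^2=\ip{f}{Af}$ for a
positive operator $A$. Throughout, $0<\E[K(X,X)]<\infty$, so that
$\Sigma=\E[K_X\otimes K_X]$ has finite trace.

Almost surely $K_X$ is orthogonal to the null space of $\Sigma$, and we discard
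that space. Let $\mu_1\ge\mu_2\ge\cdots$ be the eigenvalues of $\Sigma$, with
eigenfunctions $\phi_j$ normalized in $L^2$. The functions
$e_j=\sqrt{\mu_j}\,\phi_j$ form an orthonormal basis of $\HH$. If the rank is
finite, we set the remaining $\mu_j$ to zero and omit them from sums. For $u>0$,
let $\Sigma_u=\Sigma+uI$, so that $\|f\|_{\Sigma_u}^2=\|f\|_2^2+u\|f\|_\HH^2$.
The \emph{leverage function} and the \emph{effective dimension} are
\[
\ell_u(x)=\ip{K_x}{\Sigma_u^{-1}K_x}=\sum_j\frac{\mu_j\phi_j(x)^2}{\mu_j+u},
\qquad
\gamma(u)=\E[\ell_u(X)]=\sum_j\frac{\mu_j}{\mu_j+u}.
\]
Equivalently, $\ell_u(x)$ is the supremum of $f(x)^2$ over
$\|f\|_{\Sigma_u}\le1$.

\subsection{Kernel ridge regression}

We always assume $\E[Y^2]<\infty$. The KRR estimate based on $n$ samples is
\begin{equation}\label{eq:krr}
\fh=\argmin_{f\in\HH}\Big\{\frac1n\sum_{i=1}^n(f(X_i)-Y_i)^2
+\lambda\|f\|_\HH^2\Big\}=\frac1n\sum_{i=1}^nY_i\,GK_i,
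\end{equation}
where $K_i=K_{X_i}$, $\Sh=\frac1n\sum_iK_i\otimes K_i$ and
$G=(\Sh+\lambda I)^{-1}$. Its population version $f_\lambda$ minimizes
$\|f-f^*\|_2^2+\lambda\|f\|_\HH^2$. The approximation error
$\Delta=f^*-f_\lambda$ satisfies the optimality condition
\begin{equation}\label{eq:opt}
\E[\Delta(X)K_X]=\lambda f_\lambda .
\end{equation}
Rates will be stated over the ellipsoids
$\Ball_s(R)=\{\sum_j\theta_j\phi_j:\sum_j\theta_j^2/\mu_j^s\le R^2\}$. The case
$s=1$ is a ball of $\HH$, and $s<1$ allows $f^*\notin\HH$. For $0<s\le2$ and
$f^*\in\Ball_s(R)$,
\begin{equation}\label{eq:source}
\|\Delta\|_2^2=\sum_j\Big(\frac{\lambda}{\mu_j+\lambda}\Big)^2\theta_j^2
\le R^2\lambda^s .
\end{equation}

\section{Main results and their consequences}\label{sec:main}

We recall the algorithm and then state an upper bound
(Theorem~\ref{thm:upper}) and lower bounds (Theorem~\ref{thm:lower}).
Corollary~\ref{cor:general} combines them into the threshold~\eqref{eq:intro},
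which we then evaluate for the three eigenvalue classes considered
in~\cite{ZDW}.

\subsection{Algorithm and assumptions}

Let $N=mn$ and $\lambda>0$. We analyze the estimator of~\cite{ZDW} without
modification:
\begin{enumerate}
\item Split the $N$ i.i.d.\ samples at random into $m$ blocks of size $n$.
\item Compute the estimate~\eqref{eq:krr} on each block, obtaining
$\fh_1,\dots,\fh_m$.
\item Return $\bar f=\frac1m\sum_{i=1}^m\fh_i$.
\end{enumerate}
The first assumption is used to turn Theorem~\ref{thm:upper} into explicit
thresholds; the theorem itself does not need it.

\begin{assumption}\label{as:moment}
For some $k\in(1,\infty]$ and $\rho<\infty$, we have
$\|\ell_u\|_k\le\rho^2\gamma(u)$ for all $u>0$.
\end{assumption}

We write $k'=k/(k-1)$, with $k'=1$ for $k=\infty$. By Minkowski's inequality,
Assumption~\ref{as:moment} follows from
\begin{equation}\label{eq:eigenmoment}
\sup_j\|\phi_j\|_{2k}\le\rho,
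\end{equation}
which for $2\le k\le\infty$ is the hypothesis of~\cite{ZDW}. The second
assumption concerns only the noise. In particular, $f^*$ need not be bounded or
belong to $\HH$.

\begin{assumption}\label{as:noise}
Almost surely, $\var(Y\mid X)\le\sigma^2$.
\end{assumption}

\subsection{Statement of main results}

For $u,t>0$, define
\begin{equation}\label{eq:eta}
\eta(u,t)=\sup_{\|f\|_{\Sigma_u}\le1}
\E\Big[f(X)^2\frac{\ell_u(X)}{t+\ell_u(X)}\Big],
\qquad
\epsilon=\sup_{p=0,1,2,\dots}\eta\Big(2^p\lambda,\frac n{p+1}\Big).
\end{equation}
Thus $\eta(u,t)$ measures how much of its norm a function can place on points
whose leverage is comparable to $t$ or larger. We also abbreviate
$\pi(x)=\ell_\lambda(x)/(n+\ell_\lambda(x))\in[0,1)$.

\begin{theorem}\label{thm:upper}
There is a universal constant $C$ such that, if $\epsilon\le10^{-3}$ and
Assumption~\ref{as:noise} holds, then
\begin{equation}\label{eq:main}
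\E\|\bar f-f^*\|_2^2\le(1+5\sqrt\epsilon)^2\|f_\lambda-f^*\|_2^2
+\frac{\sigma^2\gamma(\lambda)}{(1-4\epsilon)N}
+\frac\Gamma m\,\E\big[(\epsilon+\pi(X))\Delta(X)^2\big],
\end{equation}
where $\Gamma=C(1+\gamma(\lambda))^{C\epsilon}$. Without
Assumption~\ref{as:noise}, the bound holds with its second term replaced by
$\Gamma\,\E[\ell_\lambda(X)\var(Y\mid X)]/N$.
\end{theorem}

The first two terms are the population squared bias and the usual variance bound
for KRR on all $N$ samples, with constants tending to one as $\epsilon\to0$. The
third is at most $2\Gamma\|f_\lambda-f^*\|_2^2/m$. When $m$ is large, the factor
$1/m$ absorbs the small power of $\gamma$ in $\Gamma$. When $m$ is small, the
blocks are large and $\Gamma$ is typically bounded.
Corollary~\ref{cor:general} makes this precise.

The next lemma evaluates $\epsilon$ in terms of
\begin{equation}\label{eq:nstar}
n_*(\lambda)=\sup_{p=0,1,2,\dots}(p+1)\big(\rho^2\gamma(2^p\lambda)\big)^{k'}
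\qquad\text{and}\qquad L=2+\log_2(1+\mu_1/\lambda).
\end{equation}

\begin{lemma}\label{lem:eps}
For every kernel, $\eta(\lambda,n)\le\epsilon\le L\,\eta(\lambda,n)$ and
$\epsilon\le\sup_xK(x,x)/(n\lambda)$. Under Assumption~\ref{as:moment},
\[
\epsilon\le\big(n_*(\lambda)/n\big)^{1/k'}
\qquad\text{and}\qquad
n_*(\lambda)\le L\big(\rho^2\gamma(\lambda)\big)^{k'}.
\]
\end{lemma}

We turn to lower bounds. They concern the bias, so they hold for any noise
distribution, and no amount of averaging reduces them.

\begin{theorem}\label{thm:lower}
The following statements hold for all $m,n\ge1$ and $\lambda,s,R>0$.
\begin{enumerate}
\item[(a)] For every kernel, if $n\ge2$ then
\[
\sup_{f^*\in\HH\setminus\{0\}}\frac{\|\E\bar f-f^*\|_2}{\|f_\lambda-f^*\|_2}
\ge\frac{(1-1/n)^3}{1-\eta(\lambda,n)} .
\]
\item[(b)] For every kernel,
$\sup_{f^*\in\Ball_s(R)}\|\E\bar f-f^*\|_2^2\ge R^2\mu_{2n}^s/4$.
\item[(c)] Let $k\in(1,\infty]$ and $\rho\ge\sqrt2$, and let $(\mu_j)$ be a
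non-zero, non-increasing, summable sequence. There are a kernel and a law for
$X$, depending only on these data, that have eigenvalues $(\mu_j)$,
satisfy~\eqref{eq:eigenmoment}, and obey
\[
\sup_{f^*\in\Ball_s(R)}\|\E\bar f-f^*\|_2^2
\ge R^2\mu_d^s\;4^{-n(8/(\rho^2d))^{k'}}\qquad\text{for all }d\ge1.
\]
\end{enumerate}
\end{theorem}

\paragraph{Remarks:}
Part~(a) shows that $\epsilon$ is the relevant quantity for each individual
kernel, up to the factor $L$. Indeed, suppose that the error is at most
$(1+\beta)\|f_\lambda-f^*\|_2^2$ plus a term independent of $f^*$. Rescaling
$f^*$ and applying~(a) gives $\eta(\lambda,n)\le\beta/2+3/n$, and hence
$\epsilon\le L(\beta/2+3/n)$. Part~(b) is an analogue, for arbitrary kernels and
random design, of the spline bound of Shang and
Cheng~\cite[Theorem~3.2]{SC17}. Part~(c) adapts the coupon-collector obstruction
to i.i.d.\ sampling (see, e.g.,~\cite{DW18}) to a prescribed spectrum and moment
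condition. We call the kernel in~(c) the \emph{extremal kernel}.

\begin{corollary}\label{cor:general}
\begin{enumerate}
\item[(a)] Let Assumptions~\ref{as:moment} and~\ref{as:noise} hold, and suppose
that $N\ge(1+\gamma(\lambda))^\delta n_*(\lambda)$ for some $\delta>0$. There is
a constant $c=c(k,\delta)>0$ such that $m\le cN/n_*(\lambda)$ implies
\begin{equation}\label{eq:clean}
\E\|\bar f-f^*\|_2^2\le\Big(2+\frac{C}{\sqrt m}\Big)\|f_\lambda-f^*\|_2^2
+\frac{2\sigma^2\gamma(\lambda)}N,
\end{equation}
where $C$ is universal.
\item[(b)] Suppose that $\sum_{j>d}\mu_j\le c_\mu d\mu_d$ for all $d\ge1$, and
consider the extremal kernel. Let $\tau\ge1$ and $\lambda\le\mu_1/(2\tau)$. If
the algorithm, run with any fixed regularization parameter, has mean-squared
error at most $\tau R^2\lambda$ for all $f^*\in\Ball_1(R)$, then
$m\le C'N/n_*(\lambda)$, where $C'=C'(k,c_\mu,\tau)$.
\end{enumerate}
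\end{corollary}

With the usual choice $R^2\lambda=\sigma^2\gamma(\lambda)/N$, the
bound~\eqref{eq:clean} is of order $R^2\lambda$ on $\Ball_1(R)$, so the two
parts match. Part~(a) has the same threshold whether or not $f^*\in\HH$; under
Assumption~\ref{as:noise}, the restriction $m\lesssim\sqrt N/\gamma$
in~\cite[Theorem~2]{ZDW} is therefore unnecessary. The proof of~(a) uses
Assumption~\ref{as:moment} only to bound $\epsilon$. For bounded kernels it thus
also applies with $k'=1$ and $\sup_xK(x,x)/\lambda$ in place of $n_*(\lambda)$,
which recovers the known range $m\lesssim N\lambda$.

\subsection{Some consequences}

In this subsection Assumptions~\ref{as:moment} and~\ref{as:noise} are in force,
all parameters other than $m$, $n$ and $\lambda$ are fixed, and $N$ is
sufficiently large. The target rates are the usual minimax
rates~\cite{Stone82,CD07,RWY12}. Each converse applies to every choice of
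$\lambda$.

\subsubsection{Finite-rank kernels}

\begin{corollary}\label{cor:rank}
Let the kernel have rank $r$, let $f^*\in\Ball_1(R)$, and take $\lambda=r/N$.
For a constant $c=c(k)>0$, the condition
\begin{equation}\label{eq:rank}
m\le c\,\frac{N}{(\rho^2r)^{k'}\log N}
\end{equation}
implies $\E\|\bar f-f^*\|_2^2\le C(R^2+\sigma^2)r/N$. For the extremal kernel,
error $O(r/N)$ on $\Ball_1(R)$ requires~\eqref{eq:rank} with a larger constant
depending only on $k$.
\end{corollary}

Thus any $k>1$ permits order $N/\log N$ machines. The number of moments affects
only the dependence on $\rho$ and $r$, and the constant.

\subsubsection{Polynomially decaying eigenvalues}

Here we obtain the rate for every value of $m$, on both sides of the threshold.

\begin{corollary}\label{cor:poly}
Suppose that $\mu_j\le c_1j^{-2\nu}$ with $\nu>1/2$, and that
$f^*\in\Ball_s(R)$ with $0<s\le2$ and $k'<2s\nu+1$. Take
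$\lambda=\max\{N^{-2\nu/(2s\nu+1)},C'n^{-2\nu/k'}\}$ for a large enough constant
$C'$. Then for all $m$,
\begin{equation}\label{eq:poly}
\E\|\bar f-f^*\|_2^2=O\bigg(N^{-\frac{2s\nu}{2s\nu+1}}
+\Big(\frac mN\Big)^{2s\nu/k'}\bigg).
\end{equation}
In particular, the minimax rate is attained for $m=O(N^{1-k'/(2s\nu+1)})$. If
$\mu_j\asymp j^{-2\nu}$, the worst-case error on $\Ball_s(R)$ is at least a
constant times $(m/N)^{2s\nu/k'}$ for the extremal kernel and, when $k=\infty$,
for every kernel.
\end{corollary}

For example, let $\HH$ be norm-equivalent to the Sobolev space of order
$\alpha>D/2$ on a bounded Lipschitz domain in $\mathbb R^D$, and let $X$ have a
density bounded above and away from zero. Then $\mu_j\asymp j^{-2\nu}$ with
$\nu=\alpha/D$. The Gagliardo--Nirenberg inequality
$\|f\|_\infty\lesssim\|f\|_2^{1-1/(2\nu)}\|f\|_\HH^{1/(2\nu)}$ gives
$\ell_u\lesssim u^{-1/(2\nu)}\asymp\gamma(u)$ for $u\le1$, while
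$\ell_u(x)\le K(x,x)/u\lesssim\gamma(u)$ for $u>1$. So
Assumption~\ref{as:moment} holds with $k=\infty$, without any information on the
eigenfunctions. For each such kernel, the minimax rate on $\Ball_s(R)$ is
attainable if and only if $m=O(N^{2s\nu/(2s\nu+1)})$.

\subsubsection{Exponentially decaying eigenvalues}

\begin{corollary}\label{cor:exp}
Suppose that $\mu_j\le c_1e^{-c_2j^2}$ and $f^*\in\Ball_1(R)$, and take
$\lambda=1/N$. For a small enough constant $c>0$, the condition
$m\le cN/(\log N)^{1+k'/2}$ implies $\E\|\bar f-f^*\|_2^2=O(\sqrt{\log N}/N)$.
For the extremal kernel with $\mu_j\asymp e^{-c_2j^2}$, this rate on
$\Ball_1(R)$ requires $m=O(N/(\log N)^{1+k'/2})$.
\end{corollary}

\paragraph{Summary:}
The table lists the admissible order of $m$ for $f^*\in\HH$. Dependence on
$\rho$ is suppressed, as are logarithms in the first column of bounds. The last
column is sharp under condition~\eqref{eq:eigenmoment}; its middle entry assumes
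$k'<2\nu+1$.

\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|l|c|c|c|}\hline
Eigenvalues & \cite{ZDW}, $4<k<\infty$ & \cite{ZDW}, $k=\infty$
& This paper, $1<k\le\infty$\\\hline
rank $r$ & $N^{\frac{k-4}{k-2}}/r^2$ & $N/(r^2\log N)$ & $N/(r^{k'}\log N)$\\
$j^{-2\nu}$ & $N^{\frac{2(k-4)\nu-k}{(k-2)(2\nu+1)}}$
& $N^{\frac{2\nu-1}{2\nu+1}}/\log N$ & $N^{1-\frac{k'}{2\nu+1}}$\\
$e^{-c_2j^2}$ & $N^{\frac{k-4}{k-2}}$ & $N/\log^2N$
& $N/(\log N)^{1+k'/2}$\\\hline
\end{tabular}
\end{center}

\section{Proofs of Theorem~\ref{thm:upper} and related results}
\label{sec:upper}

This section derives the upper bounds from four lemmas, whose proofs occupy
Appendices~\ref{app:cf}--\ref{app:variance}.

\subsection{Proof of Theorem~\ref{thm:upper}}

The local estimates are i.i.d.\ copies of $\fh$, which is square-integrable
because $\lambda\|\fh\|_\HH^2\le\frac1n\sum_iY_i^2$. Hence, as in~\cite{ZDW},
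\begin{equation}\label{eq:bv}
\E\|\bar f-f^*\|_2^2=\|\E\fh-f^*\|_2^2+\frac1m\E\|\fh-\E\fh\|_2^2 .
\end{equation}
The central step is the following inequality, which holds for every trace-class
kernel and all $n$ and $\lambda$.

\begin{lemma}[Continued fraction]\label{lem:cf}
Define $Q_n=\lambda I$ and, for $p=n-1,\dots,0$,
\begin{equation}\label{eq:cf}
Q_p=\lambda I+\frac{n-p}n\,
\E\bigg[\frac{K_X\otimes K_X}{1+\frac{p+1}n\ip{K_X}{Q_{p+1}^{-1}K_X}}\bigg].
\end{equation}
Then $\E[(\Sh+\lambda I)^{-1}]\preceq Q_0^{-1}$.
\end{lemma}

\begin{lemma}[Inverse bound]\label{lem:inverse}
If $\epsilon\le1/16$, then $Q_0\succeq(1-4\epsilon)\Sigma_\lambda$, and
therefore $\E G\preceq(1-4\epsilon)^{-1}\Sigma_\lambda^{-1}$.
\end{lemma}

These lead to bounds on the two terms of~\eqref{eq:bv}.

\begin{lemma}[Bias bound]\label{lem:bias}
If $\epsilon\le1/16$, then $\|\E\fh-f_\lambda\|_2\le5\sqrt\epsilon\,\|\Delta\|_2$.
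\end{lemma}

\begin{lemma}[Variance bound]\label{lem:variance}
If $\epsilon\le10^{-3}$ and Assumption~\ref{as:noise} holds, then
\[
\E\|\fh-\E\fh\|_2^2\le\frac{\sigma^2\gamma(\lambda)}{(1-4\epsilon)n}
+\Gamma\,\E\big[(\epsilon+\pi(X))\Delta(X)^2\big].
\]
Without Assumption~\ref{as:noise}, the first term may be replaced by
$\Gamma\,\E[\ell_\lambda(X)\var(Y\mid X)]/n$.
\end{lemma}

By Lemma~\ref{lem:bias} and the triangle inequality,
$\|\E\fh-f^*\|_2\le(1+5\sqrt\epsilon)\|\Delta\|_2$. Substituting this and
Lemma~\ref{lem:variance} into~\eqref{eq:bv} proves the theorem.

\subsection{Proof of Lemma~\ref{lem:eps}}

We record two scaling properties. The definition of $\eta$ gives
\begin{equation}\label{eq:scale-t}
\eta(u,at)\le\eta(u,t)/a\qquad\text{for }0<a\le1.
\end{equation}
For $u\ge v$ we have $\Sigma_v\preceq\frac{\mu_1+v}{\mu_1+u}\Sigma_u$ and
$\ell_u\le\ell_v$, so
\begin{equation}\label{eq:scale-u}
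\eta(u,t)\le\frac{\mu_1+v}{\mu_1+u}\,\eta(v,t)
\qquad\text{and}\qquad
\gamma(u)\le\frac{\mu_1+v}{\mu_1+u}\,\gamma(v).
\end{equation}
Since $(p+1)2^{-p}$ is non-increasing in the integer $p$,
\[
(p+1)\frac{\mu_1+\lambda}{\mu_1+2^p\lambda}
\le(p+1)\min\{1,(1+\mu_1/\lambda)2^{-p}\}\le L.
\]
Together these give $\epsilon\le L\eta(\lambda,n)$ and, as $k'\ge1$, the bound
on $n_*(\lambda)$. Taking $p=0$ gives $\epsilon\ge\eta(\lambda,n)$.

Now let $\|f\|_{\Sigma_u}\le1$ and $w=\ell_u/(t+\ell_u)$. Then $\E[f^2]\le1$ and
$f^2\le\ell_u$. For finite $k$ we have $w^k\le(\ell_u/t)^{k-1}$, so H\"older's
inequality yields
\[
\E[f^2w]\le(\E[f^2w^k])^{1/k}\le\|\ell_u\|_k\,t^{-1/k'}.
\]
For $k=\infty$ the same bound follows from $w\le\|\ell_u\|_\infty/t$. Setting
$u=2^p\lambda$ and $t=n/(p+1)$ gives $\epsilon\le(n_*(\lambda)/n)^{1/k'}$. The
remaining claim follows from the case $k=\infty$, using
$\ell_u(x)\le K(x,x)/u$ and $p+1\le2^p$.

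\subsection{Proof of Corollary~\ref{cor:general}(a)}

Let $x=n_*(\lambda)/n\le c$. Then $\epsilon\le x^{1/k'}$ by
Lemma~\ref{lem:eps}, and the hypothesis on $N$ reads
$(1+\gamma(\lambda))^\delta\le m/x$. Therefore
\[
(1+\gamma(\lambda))^{C\epsilon}\le(m/x)^{Cx^{1/k'}/\delta}\le2\sqrt m
\]
for small enough $c(k,\delta)$, because $x^{1/k'}$ and $x^{1/k'}\log(1/x)$ both
tend to zero with $x$. Decrease $c$ so that $\epsilon\le10^{-3}$ as well. Then
\eqref{eq:clean} follows from~\eqref{eq:main} and $\epsilon+\pi\le2$.

\subsection{Upper bounds in Corollaries~\ref{cor:rank}--\ref{cor:exp}}

In each case we verify the hypotheses of Corollary~\ref{cor:general}(a) and
use~\eqref{eq:source}.

For rank $r$, we have $\gamma(\lambda)\le r$ and $L\le2\log N$ for large $N$.
Hence $n_*(\lambda)\le2(\rho^2r)^{k'}\log N$, and we may take $\delta=1$.

For polynomial decay,
$\gamma(u)\le\int_0^\infty(1+uy^{2\nu}/c_1)^{-1}dy=O(u^{-1/(2\nu)})$ for all
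$u>0$. Since $(p+1)2^{-pk'/(2\nu)}$ is bounded,
$n_*(\lambda)=O(\lambda^{-k'/(2\nu)})$. The inequality
$\lambda\ge N^{-2\nu/(2s\nu+1)}$ gives $\gamma(\lambda)=O(N^{1/(2s\nu+1)})$ and
$n_*(\lambda)=O(N^{k'/(2s\nu+1)})$, so we may take $\delta=(2s\nu+1-k')/2$. The
inequality $\lambda\ge C'n^{-2\nu/k'}$ gives $n_*(\lambda)\le cn$ for large
$C'$. The error is thus $O(\lambda^s+\gamma(\lambda)/N)$, which
is~\eqref{eq:poly}.

For exponential decay, let $d=\lceil\sqrt{(\log N)/c_2}\,\rceil$. Then
$\gamma(1/N)\le d+N\sum_{j>d}\mu_j=O(\sqrt{\log N})$. Lemma~\ref{lem:eps} gives
$n_*(1/N)=O((\log N)^{1+k'/2})$, and we again take $\delta=1$.

\section{Proofs of Theorem~\ref{thm:lower} and related results}
\label{sec:lower}

\subsection{Proof of Theorem~\ref{thm:lower}}

Let $B=\lambda\,\E G$. For $f^*\in\HH$, formula~\eqref{eq:krr} gives
$f^*-\E\bar f=Bf^*$. Fix $d$ with $\mu_d>0$, and let
$B_d=(\ip{e_i}{Be_j})_{i,j\le d}$ and $M=\diag(\mu_1,\dots,\mu_d)$. Given a
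positive diagonal matrix $W=\diag(w_1,\dots,w_d)$ and a unit vector
$a\in\mathbb R^d$, put $f_a=\sum_{j\le d}w_ja_j\phi_j$. The first $d$
coefficients of $Bf_a$ in the system $(\phi_j)$ form the vector
$M^{1/2}B_dM^{-1/2}Wa$. The matrix acting on $a$ here is similar to the
symmetric matrix $W^{1/2}B_dW^{1/2}$. Since the operator norm dominates the
spectral radius,
\begin{equation}\label{eq:similar}
\sup_a\|Bf_a\|_2\ge\|W^{1/2}B_dW^{1/2}\|_{\rm op}.
\end{equation}
With $w_j=R\mu_j^{s/2}$ we have $f_a\in\Ball_s(R)$, so
\begin{equation}\label{eq:reduce}
\sup_{f^*\in\Ball_s(R)}\|\E\bar f-f^*\|_2^2\ge R^2\mu_d^s\,\|B_d\|_{\rm op}^2 .
\end{equation}

\paragraph{Proof of part (a):}
Take $w_j=1+\mu_j/\lambda$, so that $\|f_\lambda-f^*\|_2=1$ when $f^*=f_a$. As
$d$ increases, the right side of~\eqref{eq:similar} increases to
$\Theta=\|\Sigma_\lambda^{1/2}(\E G)\Sigma_\lambda^{1/2}\|_{\rm op}$. The claim
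is then a consequence of the following lemma, proved in
Appendix~\ref{app:theta}.

\begin{lemma}\label{lem:theta}
For $n\ge2$, we have $\Theta\ge(1-1/n)^3/(1-\eta(\lambda,n))$.
\end{lemma}

\paragraph{Proof of part (b):}
We may assume $\mu_{2n}>0$. The operator $I-\lambda G=\Sh G$ has rank at most
$n$ and eigenvalues in $[0,1]$. Hence $\tr(I_{2n}-B_{2n})\le n$, so that
$\|B_{2n}\|_{\rm op}\ge1/2$. Now apply~\eqref{eq:reduce} with $d=2n$.

\paragraph{Proof of part (c):}
We construct the eigenfunctions in dyadic blocks, each of which spans a function
with very small support. Let $X=(Z_b,\zeta_b)_{b\ge0}$ have independent
coordinates. Each $\zeta_b$ is a uniform random sign. With $D=2^b$, the variable
$Z_b$ takes the value $i\in\{1,\dots,D\}$ with probability $q_{b,i}$, where
\[
q_{b,1}=\frac12\Big(\frac2{\rho^2D}\Big)^{k'}\le\frac1{2D},
\qquad q_{b,i}=\frac1{2D}\quad(2\le i\le D),
\]
and it equals $0$ otherwise. Let $O^{(b)}$ be a $D\times D$ orthogonal matrix
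with entries $\pm D^{-1/2}$, such as the normalized Sylvester--Hadamard matrix.
Define
\[
\phi_{D+l-1}=\zeta_b\sum_{i=1}^DO^{(b)}_{li}\,
\frac{\mathbf 1\{Z_b=i\}}{\sqrt{q_{b,i}}},\qquad l=1,\dots,D.
\]
These functions are orthonormal within a block because $O^{(b)}$ is orthogonal,
and orthogonal across blocks because of the signs. For finite $k$ and $j$ in
block $b$, the identity $k'(k-1)=k$ gives
\[
\E|\phi_j|^{2k}\le D^{-k}q_{b,1}^{1-k}+\tfrac12\,2^k
=\tfrac12\rho^{2k}+\tfrac12\,2^k\le\rho^{2k}.
\]
For $k=\infty$, we have $\phi_j^2\le\max\{\rho^2,2\}=\rho^2$. So
\eqref{eq:eigenmoment} holds.

Set $K(x,x')=\sum_j\mu_j\phi_j(x)\phi_j(x')$ on the set where
$\sum_j\mu_j\phi_j(x)^2<\infty$, which has probability one. By orthonormality,
the map $(c_j)\mapsto\sum_jc_j\sqrt{\mu_j}\phi_j$ is injective on
square-summable sequences indexed by $\{j:\mu_j>0\}$. The functions
$\sqrt{\mu_j}\phi_j$ therefore form an orthonormal basis of $\HH$, and $\Sigma$
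has eigenpairs $(\mu_j,\phi_j)$.

Given $d$ with $\mu_d>0$, take the largest $D=2^b$ with $2D-1\le d$; then
$D>d/4$. The function $v=\zeta_b\mathbf 1\{Z_b=1\}$ lies in the span of
$e_1,\dots,e_d$. With probability $(1-q_{b,1})^n$ it vanishes at all $n$ sample
points, in which case $\lambda Gv=v$. Since $G$ is always positive,
\[
\|B_d\|_{\rm op}\ge\frac{\ip v{Bv}}{\|v\|_\HH^2}\ge(1-q_{b,1})^n
\ge4^{-nq_{b,1}},
\]
where we used $1-q\ge4^{-q}$ on $[0,1/2]$. Finally
$2q_{b,1}\le(8/(\rho^2d))^{k'}$, and \eqref{eq:reduce} gives the claim.

\subsection{Proof of Corollary~\ref{cor:general}(b)}

Let $v_p=2^{p+1}\tau\lambda$, and let $p_0\ge0$ be the largest $p$ with
$v_p\le\mu_1$. For $p\le p_0$, let $d\ge1$ be the largest index with
$\mu_d\ge v_p$. Theorem~\ref{thm:lower}(c) and the assumed error bound imply
$\tau\lambda\ge v_p4^{-n(8/(\rho^2d))^{k'}}$, that is,
$(p+1)(\rho^2d/8)^{k'}\le2n$. The tail condition gives
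\[
\gamma(v_p)\le d+\frac{\mu_{d+1}+c_\mu(d+1)\mu_{d+1}}{v_p}\le2(1+c_\mu)d .
\]
Hence $(p+1)(\rho^2\gamma(v_p))^{k'}\le2(16(1+c_\mu))^{k'}n$ for $p\le p_0$.

For $p>p_0$, inequality~\eqref{eq:scale-u} and $\mu_1<2v_{p_0}$ give
$\gamma(v_p)\le3\cdot2^{p_0-p}\gamma(v_{p_0})$, while
$p+1\le2^{p-p_0}(p_0+1)$. The preceding bound therefore holds for all $p$, at
the cost of a factor $3^{k'}$. Since $\gamma(2^p\lambda)\le2\tau\gamma(v_p)$, we
conclude that $n_*(\lambda)\le2(96\tau(1+c_\mu))^{k'}N/m$.

\subsection{Lower bounds in Corollaries~\ref{cor:rank}--\ref{cor:exp}}

Each follows from Theorem~\ref{thm:lower}(c) by a choice of $d$.

For rank $r$, take $d=r$. Error at most $\tau r/N$ forces
$n\ge(\rho^2r/8)^{k'}\log_4(R^2\mu_rN/(\tau r))$, and the logarithm exceeds
$\frac12\log_4N$ for large $N$.

For polynomial decay, take $d=\lceil4n^{1/k'}\rceil$. Since $\rho^2\ge2$, the
worst-case squared bias is at least $R^2\mu_d^s/4\gtrsim n^{-2s\nu/k'}$. When
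$k=\infty$, Theorem~\ref{thm:lower}(b) gives the same order for every kernel.

For exponential decay, take $d=\lfloor\sqrt{(\log N)/(2c_2)}\rfloor$, so that
$\mu_d\gtrsim N^{-1/2}$. Error $O(\sqrt{\log N}/N)$ then forces
$n\gtrsim d^{k'}\log N\asymp(\log N)^{1+k'/2}$.

\section{Discussion}\label{sec:discussion}

We have shown that $n_*(\lambda)$ is the critical local sample size for
divide-and-conquer KRR under moment conditions on the eigenfunctions. For
Sobolev kernels it is a constant multiple of the effective dimension. The
algorithm then attains the minimax rate with $O(N\gamma)$ kernel evaluations and
$O(N\gamma^2)$ arithmetic operations. Zhang et al.~\cite{ZDW} asked how their
count of $N\gamma^2$ kernel evaluations relates to that of Nystr\"om sampling,
which needs roughly $N$ times the maximal leverage~\cite{Bach13}. For Sobolev
kernels the maximal leverage is of order $\gamma$, so averaging matches the
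Nystr\"om count.

Some questions remain. The factor $(1+\gamma)^{C\epsilon}$ in
Theorem~\ref{thm:upper} comes from the only step that uses matrix concentration,
and we do not know whether it is necessary. It is the reason for the condition
$N\ge(1+\gamma)^\delta n_*$, which holds in all three of our examples but can
fail in nearly noiseless problems with few machines. The converse in
Corollary~\ref{cor:general} is a worst-case statement, and a particular kernel
may tolerate more machines; for individual kernels, Theorems~\ref{thm:upper}
and~\ref{thm:lower}(a) leave the logarithmic gap $L$. Finally, our results
concern orders of magnitude. The numerical constants are conservative, and we
have not addressed the data-driven choice of $\lambda$ or $m$.

\appendix

\section{Proofs of Lemmas~\ref{lem:cf} and~\ref{lem:inverse}}\label{app:cf}

\subsection{Proof of Lemma~\ref{lem:cf}}

By induction $\lambda I\preceq Q_p\preceq\Sigma_\lambda$, so the recursion is
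well defined. For a bounded measurable $\HH$-valued function
$U=U(X_1,\dots,X_n)$, define
\[
\En(U)=\E\ip U{(\Sh+\lambda I)U}
=\lambda\E\|U\|_\HH^2+\frac1n\sum_{i=1}^n\E\ip U{K_i}^2 .
\]
We will show that
\begin{equation}\label{eq:energy}
\En(U)\ge\|\E U\|_{Q_0}^2 .
\end{equation}
This suffices. Indeed, for fixed $g\in\HH$ and $U=Gg$,
\[
\En(U)=\ip g{(\E G)g}=\ip g{\E U}
\le\|g\|_{Q_0^{-1}}\|\E U\|_{Q_0}\le\|g\|_{Q_0^{-1}}\En(U)^{1/2},
\]
whence $\ip g{(\E G)g}\le\ip g{Q_0^{-1}g}$.

To prove~\eqref{eq:energy}, write the Hoeffding decomposition
\[
U=\sum_{S\subseteq[n]}U_S,\qquad
U_S=\sum_{T\subseteq S}(-1)^{|S\setminus T|}\,\E[U\mid X_j,\ j\in T].
\]
Each $U_S$ is bounded, depends only on $(X_j)_{j\in S}$, and integrates to zero
in $X_j$ for each $j\in S$. Also $U_\emptyset=\E U$ and
$\E\|U\|_\HH^2=\sum_S\E\|U_S\|_\HH^2$. For fixed $i$,
\[
\ip U{K_i}=\sum_{S\not\ni i}\ip{U_S+U_{S\cup\{i\}}}{K_i}.
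\]
The summands are square-integrable because $\E K(X,X)<\infty$. They are also
orthogonal: if $j\in S\setminus S'$, then $j\ne i$, the summand indexed by $S$
integrates to zero in $X_j$, and the one indexed by $S'$ does not depend on
$X_j$. Consequently
\begin{equation}\label{eq:hoeffding}
\En(U)=\sum_{S\subseteq[n]}\Big\{\lambda\E\|U_S\|_\HH^2
+\frac1n\sum_{i\notin S}\E\ip{U_S+U_{S\cup\{i\}}}{K_i}^2\Big\}.
\end{equation}
Let $\En_p$ be the part of this sum with $|S|\ge p$. We claim that
\begin{equation}\label{eq:induct}
\En_p\ge\sum_{|S|=p}\E\|U_S\|_{Q_p}^2\qquad\text{for }p=n,n-1,\dots,0.
\end{equation}
For $p=n$ this is an equality. Suppose that it holds for $p+1$, and let
$t=n/(p+1)$. Every set of size $p+1$ can be written as $S\cup\{i\}$, with
$|S|=p$, in exactly $p+1$ ways. Therefore
\begin{equation}\label{eq:step}
\En_p\ge\sum_{|S|=p}\Big\{\lambda\E\|U_S\|_\HH^2+\frac1n\sum_{i\notin S}
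\E\Big[\ip{U_S+U_{S\cup\{i\}}}{K_i}^2+t\|U_{S\cup\{i\}}\|_{Q_{p+1}}^2\Big]\Big\}.
\end{equation}
For any $f,h\in\HH$ we have
$|f(x)|\le|f(x)+h(x)|+\|K_x\|_{Q_{p+1}^{-1}}\|h\|_{Q_{p+1}}$. By the
Cauchy--Schwarz inequality,
\[
\frac{f(x)^2}{1+t^{-1}\ip{K_x}{Q_{p+1}^{-1}K_x}}
\le(f(x)+h(x))^2+t\|h\|_{Q_{p+1}}^2 .
\]
Apply this inside~\eqref{eq:step} with $f=U_S$, $h=U_{S\cup\{i\}}$ and $x=X_i$.
For each of the $n-p$ indices $i\notin S$, the point $X_i$ is independent of
$U_S$. Integrating over $X_i$ and using~\eqref{eq:cf} shows that the expression
in braces is at least $\E\|U_S\|_{Q_p}^2$. This proves~\eqref{eq:induct}, and
the case $p=0$ is~\eqref{eq:energy}.

\subsection{Proof of Lemma~\ref{lem:inverse}}

Write $u_p=2^p\lambda$. We begin with two observations. First, since
$(1+\ell_u/t)^{-1}=1-\ell_u/(t+\ell_u)$, the definition of $\eta$ gives
\begin{equation}\label{eq:damped}
uI+\E\Big[\frac{K_X\otimes K_X}{1+\ell_u(X)/t}\Big]
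\succeq(1-\eta(u,t))\,\Sigma_u .
\end{equation}
Second, when $\epsilon\le1/16$,
\begin{equation}\label{eq:depth}
u_p<\mu_1\quad\text{implies}\quad p+1\le2n/7.
\end{equation}
To see this, note that $u\le\mu_1$ implies $\|\phi_1\|_{\Sigma_u}^2\le2$ and
$\ell_u\ge\phi_1^2/2$. Jensen's inequality for the convex function
$y\mapsto y^2/(2t+y)$ then gives
\[
\eta(u,t)\ge\frac12\,\E\frac{\phi_1^4}{2t+\phi_1^2}\ge\frac1{2(2t+1)}.
\]
For $u=u_p$ and $t=n/(p+1)$ the left side is at most $1/16$, so $t\ge7/2$.

Let $q$ be the least positive integer with $u_q\ge\mu_1$. By~\eqref{eq:depth},
either $q=1$ or $q\le2n/7$. In both cases $q\le n$, and $(n-p)/n\ge5/7$ for
$p<q$. We show by downward induction that
\begin{equation}\label{eq:Qp}
Q_p\succeq2^{-p-1}\Sigma_{u_p}\qquad\text{for }0\le p\le q.
\end{equation}
For $p=q$, we have $2^{-q-1}\Sigma_{u_q}\preceq\lambda I\preceq Q_q$. Suppose
that \eqref{eq:Qp} holds for $p+1$, and let $t=n/(4(p+1))$. Then
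\[
\ip{K_x}{Q_{p+1}^{-1}K_x}\le2^{p+2}\ell_{u_{p+1}}(x)\le2^{p+2}\ell_{u_p}(x),
\]
so the denominator in~\eqref{eq:cf} is at most $2^p(1+\ell_{u_p}(X)/t)$.
Moreover $\lambda=2^{-p}u_p$, and $\eta(u_p,t)\le4\epsilon$
by~\eqref{eq:scale-t}. Thus \eqref{eq:damped} yields
\[
Q_p\succeq\frac{n-p}n\,2^{-p}(1-4\epsilon)\,\Sigma_{u_p}.
\]
Since $\frac57\cdot\frac34>\frac12$, this closes the induction. At $p=0$, the
last display is the assertion of the lemma.

\section{Proof of Lemma~\ref{lem:bias}}\label{app:bias}

Let $\mathbb Q$ be the law of $X$ or a finite positive combination of point
masses, and let $A=\lambda I+\int K_x\otimes K_x\,d\mathbb Q$. Then
\begin{equation}\label{eq:dual}
\Big\|\int h(x)K_x\,d\mathbb Q\Big\|_{A^{-1}}^2\le\int h^2\,d\mathbb Q
\qquad\text{for }h\in L^2(\mathbb Q).
\end{equation}
This follows by duality from
$\int hf\,d\mathbb Q\le\|h\|_{L^2(\mathbb Q)}\|f\|_A$. In particular,
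\eqref{eq:opt} gives
\begin{equation}\label{eq:penalty}
\|\lambda f_\lambda\|_{\Sigma_\lambda^{-1}}\le\|\Delta\|_2 .
\end{equation}

Let $\ft=\E[\fh\mid X_1,\dots,X_n]=\frac1n\sum_if^*(X_i)GK_i$. Then
\[
\ft-f_\lambda=G\xi,\qquad\text{where}\quad
\xi=\frac1n\sum_{i=1}^n\Delta(X_i)K_i-\lambda f_\lambda,
\]
and $\E\xi=0$ by~\eqref{eq:opt}. Using~\eqref{eq:dual} for the empirical
measure, and then Lemma~\ref{lem:inverse} with~\eqref{eq:penalty}, we find
\begin{equation}\label{eq:xi}
\E\|\xi\|_G^2\le2\|\Delta\|_2^2+2\E\|\lambda f_\lambda\|_G^2
\le\Big(2+\frac2{1-4\epsilon}\Big)\|\Delta\|_2^2\le\frac{14}3\|\Delta\|_2^2 .
\end{equation}
Now put $g=\E\fh-f_\lambda=\E[G\xi]$. Expanding the square and using
$\E[G^{-1}]=\Sigma_\lambda$ and Lemma~\ref{lem:inverse}, we obtain
\begin{equation}\label{eq:defect}
\E\|G\Sigma_\lambda g-g\|_{G^{-1}}^2
=\ip{\Sigma_\lambda g}{(\E G)\Sigma_\lambda g}-\|g\|_{\Sigma_\lambda}^2
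\le\frac{4\epsilon}{1-4\epsilon}\|g\|_{\Sigma_\lambda}^2
\le\frac{16\epsilon}3\|g\|_{\Sigma_\lambda}^2 .
\end{equation}
Since $\xi$ is centered, the Cauchy--Schwarz inequality
with~\eqref{eq:xi} and~\eqref{eq:defect} gives
\[
\|g\|_{\Sigma_\lambda}^2=\E\ip{G\Sigma_\lambda g}\xi
=\E\ip{G\Sigma_\lambda g-g}\xi
\le\sqrt{224\epsilon/9}\;\|g\|_{\Sigma_\lambda}\|\Delta\|_2 .
\]
The lemma follows because $224/9<25$ and $\|g\|_2\le\|g\|_{\Sigma_\lambda}$.

\section{Proof of Lemma~\ref{lem:variance}}\label{app:variance}

For $J\subseteq[n]$, let $\omega_J$ be the smallest number $\omega\ge1$ such
that
\[
\Sigma_\lambda\preceq\omega\Big(\lambda I+\frac1n\sum_{i\in J}K_i\otimes K_i\Big).
\]
Removing indices from $J$ can only increase $\omega_J$. The following estimate
is proved in Section~\ref{app:omega}.

\begin{lemma}\label{lem:omega}
If $\epsilon\le10^{-3}$ and $|J|\ge n-2$, then
$\E\omega_J^4\le\Gamma_0:=C(1+\gamma(\lambda))^{800\epsilon}$ for a universal
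constant $C$.
\end{lemma}

Write $\omega=\omega_{[n-1]}$ and
$G_-=(\lambda I+\frac1n\sum_{i<n}K_i\otimes K_i)^{-1}$. Both are independent of
$X_n$, and
\begin{equation}\label{eq:Gminus}
G_-\preceq\omega\Sigma_\lambda^{-1},\qquad
G_-\Sigma_\lambda G_-\preceq\omega G_- .
\end{equation}
Let $h=\ip{K_n}{G_-K_n}/n\le\omega\ell_\lambda(X_n)/n$. The Sherman--Morrison
formula gives $GK_n=G_-K_n/(1+h)$. Since $\omega\ge1$, it follows that
\begin{equation}\label{eq:influence}
\|GK_n\|_2^2\le\frac{\omega nh}{(1+h)^2}\le\frac{\omega nh}{1+h}
\le n\,\omega^2\pi(X_n).
\end{equation}
With $\ft$ as in Appendix~\ref{app:bias}, we have
$\E\|\fh-\E\fh\|_2^2=\E\|\fh-\ft\|_2^2+\E\|\ft-\E\ft\|_2^2$. We treat the two
terms separately.

\paragraph{Variance due to the noise:}
Given the design, the errors $Y_i-f^*(X_i)$ are independent and centered, so
\[
\E\|\fh-\ft\|_2^2=\frac1{n^2}\sum_{i=1}^n
\E\big[\var(Y_i\mid X_i)\|GK_i\|_2^2\big].
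\]
Under Assumption~\ref{as:noise}, the standard estimate $G\Sh G\preceq G$ (as
in~\cite{MR22}) and Lemma~\ref{lem:inverse} bound this by
\[
\frac{\sigma^2}n\E\tr(\Sigma G\Sh G)\le\frac{\sigma^2}n\tr(\Sigma\,\E G)
\le\frac{\sigma^2\gamma(\lambda)}{(1-4\epsilon)n}.
\]
Without that assumption, symmetry and~\eqref{eq:influence} give the bound
\[
\E[\omega^2]\,\E[\pi(X)\var(Y\mid X)]
\le\Gamma_0\,\E[\ell_\lambda(X)\var(Y\mid X)]/n.
\]

\paragraph{Variance due to the design:}
The Efron--Stein inequality~\cite[Theorem~3.1]{BLM13} states that
$\var(Z)\le\sum_i\E(Z-Z_i)^2$ whenever $Z$ and the $Z_i$ are square-integrable
functions of independent variables and $Z_i$ does not depend on the $i$th
variable. We apply it to each coefficient of $\ft$ in the system $(\phi_j)$. Let
$\ft_-=\frac1n\sum_{i<n}f^*(X_i)G_-K_i$. Multiplying by $G^{-1}$ verifies that
\[
\ft-\ft_-=\frac1n\big(f^*(X_n)-\ft_-(X_n)\big)GK_n .
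\]
By symmetry and~\eqref{eq:influence},
\begin{align}
\E\|\ft-\E\ft\|_2^2\le n\,\E\|\ft-\ft_-\|_2^2
&\le\E\big[\omega^2\pi(X_n)(f^*(X_n)-\ft_-(X_n))^2\big]\notag\\
&\le2\Gamma_0\,\E[\pi(X)\Delta(X)^2]
+2\epsilon\,\E\big[\omega^2\|\ft_--f_\lambda\|_{\Sigma_\lambda}^2\big].
\label{eq:es}
\end{align}
In the last step we wrote $f^*-\ft_-=\Delta-(\ft_--f_\lambda)$, integrated over
$X_n$, and used $\eta(\lambda,n)\le\epsilon$.

Next, $\ft_--f_\lambda=G_-\big(\frac1n\sum_{i<n}\Delta(X_i)K_i-\lambda
f_\lambda\big)$. Hence \eqref{eq:Gminus}, \eqref{eq:dual}
and~\eqref{eq:penalty} give
\[
\|\ft_--f_\lambda\|_{\Sigma_\lambda}^2
\le\frac{2\omega}n\sum_{i<n}\Delta(X_i)^2+2\omega^2\|\Delta\|_2^2 .
\]
For $i<n$, the variable $\omega_{[n-1]\setminus\{i\}}$ dominates $\omega$ and is
independent of $X_i$. So Lemma~\ref{lem:omega} gives
$\E[\omega^3\Delta(X_i)^2]\le\Gamma_0\|\Delta\|_2^2$. The final expectation
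in~\eqref{eq:es} is therefore at most $4\Gamma_0\|\Delta\|_2^2$. This proves
Lemma~\ref{lem:variance} once $C$ is chosen so that $\Gamma\ge8\Gamma_0$.

\subsection{Proof of Lemma~\ref{lem:omega}}\label{app:omega}

We use Minsker's Bernstein inequality~\cite{Minsker17}, in the form given by
Tropp~\cite[Theorem~7.7.1]{Tropp15}. Let $A_i$ be independent, centered,
symmetric random matrices with $\|A_i\|_{\rm op}\le b$ and
$\sum_i\E A_i^2\preceq V$, and let $v=\|V\|_{\rm op}$. Then for
$y\ge\sqrt v+b/3$,
\begin{equation}\label{eq:bernstein}
\P\Big(\lambda_{\max}\Big(\sum_iA_i\Big)\ge y\Big)
\le\frac{4\tr V}v\exp\Big(-\frac{y^2/2}{v+by/3}\Big).
\end{equation}

If $\mu_1\le\lambda$, then $\omega_J\le2$ and we are done. Otherwise
\eqref{eq:depth} gives $n\ge4$, so $|J|\ge n/2$. Fix $p\ge0$, and let
$u=2^p\lambda$ and $t=4\epsilon n/(p+1)$. Then $\eta(u,t)\le1/4$
by~\eqref{eq:scale-t}. Define
\[
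z_i=\frac{\Sigma_u^{-1/2}K_i}{\sqrt{1+\ell_u(X_i)/t}},\qquad
T=\E[z_1\otimes z_1],\qquad A_i=\frac{T-z_i\otimes z_i}{|J|}.
\]
We have $\|z_i\|_\HH^2\le t$, $T\preceq I$ and $\tr T\le\gamma(\lambda)$.
By~\eqref{eq:damped}, also $T+u\Sigma_u^{-1}\succeq\frac34I$.

Let $v=t/|J|\le8\epsilon/(p+1)$, and suppose first that $\HH$ has finite
dimension. Then $\|A_i\|_{\rm op}\le v$ and $\sum_{i\in J}\E A_i^2\preceq vT$.
Let $V$ be obtained from $vT$ by raising one largest eigenvalue to $v$, so that
$\|V\|_{\rm op}=v$ and $\tr V\le v(1+\gamma(\lambda))$. Since $v\le0.008$, we
may take $b=v$ and $y=1/4$ in~\eqref{eq:bernstein}. With
$a=1/(200\epsilon)\ge5$, this gives
\begin{equation}\label{eq:tail}
\P\Big(\lambda_{\max}\Big(\sum_{i\in J}A_i\Big)>\frac14\Big)
\le4(1+\gamma(\lambda))\,e^{-3/(104v)}\le4(1+\gamma(\lambda))\,2^{-a(p+1)}.
\end{equation}
In infinite dimension, apply this argument to the projections of the $z_i$ onto
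the span of $e_1,\dots,e_d$. The corresponding events increase with $d$ to the
event in~\eqref{eq:tail}, so the bound persists.

Outside this event,
$|J|^{-1}\sum_{i\in J}z_i\otimes z_i+u\Sigma_u^{-1}\succeq\frac12I$. Therefore
\[
\tfrac12\Sigma_\lambda\preceq\tfrac12\Sigma_u
\preceq uI+\frac1{|J|}\sum_{i\in J}K_i\otimes K_i
\preceq2^{p+1}\Big(\lambda I+\frac1n\sum_{i\in J}K_i\otimes K_i\Big),
\]
so that $\omega_J\le2^{p+2}$. Given $y\ge4$, choose $p$ with
$2^{p+2}\le y<2^{p+3}$. Then \eqref{eq:tail} yields
\[
\P(\omega_J>y)\le(y_0/y)^a,\qquad\text{where }
y_0=4\big(4(1+\gamma(\lambda))\big)^{1/a}\ge4.
\]
Integrating this tail gives $\E\omega_J^4\le y_0^4\,a/(a-4)\le5y_0^4$, as
required.

\section{Proof of Lemma~\ref{lem:theta}}\label{app:theta}

For bounded $U$ and fixed $g\in\HH$, the Cauchy--Schwarz inequality gives
$\ip g{\E U}^2\le\ip g{(\E G)g}\,\En(U)$. Taking $g=\Sigma_\lambda\E U$, we
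obtain
\begin{equation}\label{eq:test}
\|\E U\|_{\Sigma_\lambda}^2\le\Theta\,\En(U).
\end{equation}
We apply this to a function of Hoeffding degree one. Fix $f\in\HH$ with
$\|f\|_{\Sigma_\lambda}=1$, and set
\[
h_x=\frac{f(x)}{n+\ell_\lambda(x)}\Sigma_\lambda^{-1}K_x,\qquad
\bar h=\E h_X,\qquad U=f-\bar h+\sum_{i=1}^n(\bar h-h_{X_i}).
\]
Here $\|h_x\|_{\Sigma_\lambda}\le1$, so $U$ is bounded. By~\eqref{eq:dual},
$\|\bar h\|_{\Sigma_\lambda}\le1/n$, and hence
$\|\E U\|_{\Sigma_\lambda}\ge1-1/n$.

In~\eqref{eq:hoeffding}, the empty set contributes
$\lambda\|f-\bar h\|_\HH^2+\E[f^2(1-\pi)^2]$, because $h_x(x)=\pi(x)f(x)$. The
singletons contribute at most
\[
n\,\E\|h_X-\bar h\|_{\Sigma_\lambda}^2
=\E[f^2\pi(1-\pi)]-n\|\bar h\|_{\Sigma_\lambda}^2,
\]
and larger sets contribute nothing. Using
$\|f-\bar h\|_\HH^2\le\frac n{n-1}\|f\|_\HH^2+n\|\bar h\|_\HH^2$, we conclude
that
\[
\En(U)\le\E[f^2(1-\pi)]+\frac n{n-1}\lambda\|f\|_\HH^2
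\le\frac n{n-1}\big(1-\E[f^2\pi]\big).
\]
Substituting into~\eqref{eq:test} and taking the supremum over $f$ proves the
lemma.

\end{document}
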